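# The OCA lifting theorem without Martin's Axiom and beyond $F_{\sigma\delta}$ ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Farah's lifting theorem from Todorčević's Open Colouring Axiom (OCA) alone, for a class of ideals that contains the countably 80-determined ideals and is closed under Fubini products. In particular, OCA implies that all automorphisms of $\mathcal P(\mathbb N^2)/(\mathrm{Fin}\times\mathrm{Fin})$ are trivial. This answers two questions from Farah's *Biba's trick, with applications*.

## 1. Introduction

Write $\mathcal P=\mathcal P(\mathbb N)$, with the Cantor topology. Ideals need not be proper or contain $\mathrm{Fin}$. Let $\Phi:\mathcal P\to\mathcal P/I$ be a Boolean homomorphism. We regard $\Phi(c)$ as a subset of $\mathcal P$, and say that $F$ *lifts $\Phi$ on $\mathcal X$* if $F(c)\in\Phi(c)$ for all $c\in\mathcal X$. A lifting is *completely additive* if it has the form $c\mapsto h^{-1}(c)$.

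For a hereditary family $K$, let $K^d$ consist of the unions of $d$ members of $K$. An ideal $\mathcal K$ is *countably $d$-determined* [F2] if there are closed hereditary sets $K_m$ such that
$$\mathcal K=\{X:\forall m\,\exists i\ \ X\setminus i\in K_m\}=\{X:\forall m\,\exists i\ \ X\setminus i\in K_m^d\}.$$
Such ideals are $F_{\sigma\delta}$. They include the $F_\sigma$ ideals and the analytic P-ideals that contain $\mathrm{Fin}$.

### Previous results

Triviality of all automorphisms of $\mathcal P/\mathrm{Fin}$ was proved consistent by Shelah [S]. It was derived from PFA by Shelah and Steprāns [SS], from OCA and MA by Veličković [V], and from OCA by De Bondt, Farah and Vignati [DFV]. The strongest general lifting theorem from forcing axioms that I know of is the following, which improves [F1] and [F2].

> **Theorem (Farah [F3]).** Assume OCA and MA($\sigma$-linked). If $I$ is countably 80-determined, then every homomorphism $\mathcal P\to\mathcal P/I$ has a continuous lifting on a nonmeager ideal. For countably generated $I$, OCA suffices.

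Farah asks in [F3] whether MA($\sigma$-linked) can be removed in general. He also asks whether any forcing axiom gives lifting results above $F_{\sigma\delta}$, and singles out $\mathrm{Fin}\times\mathrm{Fin}$. In November 2026, Kwela [Kw] recorded that such results were still confined to countably determined ideals. Farah and Shelah [FS] treat all Borel ideals, but in a specially constructed forcing extension rather than from forcing axioms.

### New results

For ideals $\mathcal K,L_0,L_1,\dots$ put
$$\lim\nolimits_{\mathcal K}L_k=\{X:\{k:X\notin L_k\}\in\mathcal K\}.$$
Let $\mathcal C_0$ consist of the ideals $\{X:k\notin X\}$, for $k\in\mathbb N$. Let $\mathcal C_{n+1}$ consist of all $\lim_{\mathcal K}L_k$ with $L_k\in\mathcal C_n$ and $\mathcal K$ countably 80-determined. An ideal has **finite depth** if it lies in some $\mathcal C_n$. Such ideals are Borel, and we have the following examples.

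* $\mathcal C_1$ contains every countably 80-determined ideal.
* $\mathcal C_{n+1}$ contains all countable intersections and countable increasing unions of members of $\mathcal C_n$. Take $\mathcal K=\mathrm{Fin}$, and for intersections repeat each ideal infinitely often.
* If $\mathcal K\in\mathcal C_m$ and $L_k\in\mathcal C_n$, then $\lim_{\mathcal K}L_k\in\mathcal C_{m+n}$, by induction on $m$. So finite depth is preserved by Fubini products.
* In particular, the $n$-th Fubini power $\mathrm{Fin}^n$ has finite depth. It is $\mathbf\Sigma^0_{2n}$-complete [Ke, §23.A].

A *tree in $B$* is a family $(s_t)_{t\in2^{<\mathbb N}}$ of pairwise disjoint, possibly empty, finite subsets of $B$. Its *branches* are the sets $A_x=\bigcup_n s_{x|n}$, for $x\in2^{\mathbb N}$. An ideal is *large in $B$* if it contains a branch of every tree in $B$. It is **large** if it is large in $\mathbb N$. Large ideals are nonmeager (Lemma 1).

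**Main Theorem.** *Assume OCA. Let $I$ be an ideal of finite depth, or a countable intersection of such ideals.*

1. *Every homomorphism $\Phi:\mathcal P\to\mathcal P/I$ is lifted on a large ideal by a continuous map $\mathcal P\to\mathcal P$.*
2. *For every analytic ideal $I'$, every isomorphism $\mathcal P/I'\to\mathcal P/I$ has a continuous lifting.*

**Corollary.** *Assume OCA.*

1. *Let $I$ be a nonpathological $F_\sigma$ ideal, a nonpathological analytic P-ideal, or one of $\mathrm{NWD}(\mathbb Q)$, $\mathrm{NULL}(\mathbb Q)$, $\mathcal Z_W$, $\mathrm{Fin}^n$. If $I'\supseteq\mathrm{Fin}$ is analytic, then every isomorphism $\mathcal P/I'\to\mathcal P/I$ has a completely additive lifting.*
2. *Every automorphism of $\mathcal P(\mathbb N^n)/\mathrm{Fin}^n$ is induced by a bijection between sets whose complements lie in $\mathrm{Fin}^n$. For different $n$, these algebras are not isomorphic.*

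Part 1 removes Martin's Axiom from [F3, Theorem 1] and adds the ideals $\mathrm{Fin}^n$ to its list. Under CH the algebras in part 2 are all isomorphic, being saturated and atomless.

Section 4 constructs local liftings. Its main new step, Lemma 5, converts the output of one application of OCA into an open colouring at the next Borel level. Section 5 glues the local liftings together. It uses the fact that inequality modulo *any* ideal is open in some separable metrizable topology, and it replaces Martin's Axiom by Lemma 4.

## 2. Preliminaries

OCA says that every open graph on a separable metrizable space either has an uncountable clique or is covered by countably many independent sets.

Fix $\Phi:\mathcal P\to\mathcal P/I$ and an arbitrary lifting $f$ of $\Phi$. Write $X=_LY$ for $X\triangle Y\in L$, and $\forall^*$ for "for all outside a meager set". We use the following standard facts [Ke].

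* The Kuratowski–Ulam theorem holds for Borel sets, and $\forall^*$ preserves Borelness.
* Analytic relations have Baire measurable uniformizations (Jankov–von Neumann). Baire measurable maps are continuous on a dense $G_\delta$.
* If $U$ is analytic, $R$ is Borel and $U\times U\subseteq R$, then $U'\times U'\subseteq R$ for some Borel $U'\supseteq U$. This follows by applying Lusin separation twice.
* (†) If $\mathcal G\subseteq\mathcal P(A)^r$ is comeager, there are disjoint finite sets $P_n\subseteq A$ and tuples $(a_{n,1},\dots,a_{n,r})$ of subsets of $P_n$ with the following property. Every tuple that matches $(a_{n,j})_j$ on $P_n$ for infinitely many $n$ lies in $\mathcal G$.

**Lemma 1.**

(a) *A large ideal contains $\mathrm{Fin}$, contains the union of an infinite subsequence of any sequence of disjoint finite sets, and is nonmeager in every nonempty open set.*

(b) *A countable intersection of large ideals is large.*

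(c) *If $J$ is large and $J'$ is large in every member of a family generating $J$, then $J'$ is large.*

*Proof.* (a) For the first two assertions, place the given sets on a tree. The third then follows from (†).

For the rest, fix a tree $(s_t)$. For infinite $M\subseteq\mathbb N$ and $y\in2^M$ let
$$A[y]=\bigcup\{s_t:t\text{ agrees with }y\text{ on }M\cap|t|\}.$$
The sets $A[y]$, for $y\in 2^M$, are the branches of the tree obtained by merging those $s_t$ that have the same $t|M$. Also $A_x\subseteq A[x|M]$.

(b) Let the $J_n$ be large. Partition $\mathbb N$ into infinite sets $M_n$ and choose $y_n\in2^{M_n}$ with $A[y_n]\in J_n$. For $x=\bigcup_n y_n$ we get $A_x\in\bigcap_nJ_n$.

(c) If $J'$ is large in $B$, then $\{X:X\cap B\in J'\}$ is large. So by (b), $J'$ is large in every member of $J$. Choose $y$ on the even numbers with $A[y]\in J$, and then $y'$ on the odd numbers with $A[y]\cap A[y']\in J'$. Then $A_{y\cup y'}\in J'$. ∎

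The next lemma is the usual stabilizer argument; compare [F1, F3].

**Lemma 2.** *Suppose either that $J=\mathcal P(A)$, or that $A=\mathbb N$ and $J$ is a large ideal.*

(a) *If $\mathcal G\subseteq\mathcal P(A)^r$ is comeager, there are a partition $A=B^0\cup B^1$ and sets $g^\varepsilon_j\in J$ with $g^\varepsilon_j\subseteq A\setminus B^\varepsilon$, such that $(c\cup g^\varepsilon_1,\dots,c\cup g^\varepsilon_r)\in\mathcal G$ for all $c\subseteq B^\varepsilon$.*

(b) *If a Baire measurable $S:\mathcal P(A)\to\mathcal P$ lifts $\Phi$ on $J$, then so does a continuous map.*

*Proof.* (a) Apply (†), and choose disjoint infinite $M_0,M_1$ with $\bigcup_{n\in M_0\cup M_1}P_n\in J$. Put $B^1=\bigcup_{n\in M_0}P_n$, $B^0=A\setminus B^1$ and $g_j^\varepsilon=\bigcup_{n\in M_\varepsilon}a_{n,j}$.

(b) Apply (a), with $r=1$, to a comeager set on which $S$ is continuous. Then use the map
$$c\mapsto\bigcup_{\varepsilon<2}\Big(S\big((c\cap B^\varepsilon)\cup g^\varepsilon\big)\setminus f(g^\varepsilon)\Big).\qquad∎$$

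### Submeasures

A *submeasure* is here a monotone, subadditive Borel map $\varphi:\mathcal P\to\mathbb N\cup\{\infty\}$ with $\varphi(\emptyset)=0$. For a Borel ideal $L$, let $\delta_L$ be $0$ on $L$ and $\infty$ elsewhere.

Suppose $L=\lim_{\mathcal K}L_k$, where the $L_k$ are Borel and $\mathcal K$ is countably 80-determined by $(K_m)$. Let $\theta_m(Q)$ be the least $d$ with $Q\in K_m^d$, or $\infty$ if there is none. Each $K_m^d$ is compact, so $\theta_m(Q)$ is the supremum of $\theta_m$ over the finite subsets of $Q$. Define
$$\sigma_L(X)=\{k:X\notin L_k\},\qquad \psi_{L,m,i}(X)=\theta_m(\sigma_L(X)\setminus i),\qquad\varphi_{L,m}=\min_i\psi_{L,m,i}.$$
The $\psi_{L,m,i}$ are submeasures that decrease in $i$, so $\varphi_{L,m}$ is a submeasure too. By definition,
$$X\in L\ \Rightarrow\ \forall m\ \varphi_{L,m}(X)\le1,\qquad\qquad X\notin L\ \Rightarrow\ \exists m\ \varphi_{L,m}(X)>80.\tag{1}$$

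## 3. Two consequences of OCA

Let $\Sigma$ be a set of size at most $\mathfrak c$. A binary relation on $\Sigma$ is *$\sigma$-rectangular* if it is a countable union of rectangles $U\times V$. Such relations are closed under finite intersections and countable unions. Any countably many of them are open in a single separable metrizable topology on $\Sigma$. We write $z\wedge z'$ for the longest common initial segment of two distinct sequences.

Lemma 3 is a form of the principle $\mathrm{OCA}^\#$ of [DFV]. Both proofs in this section use Moore's device of adding an auxiliary coordinate [M, §5], and I claim no novelty for them.

**Lemma 3 (OCA).** *For each $n$, let $\mathcal V_n$ be a nonempty countable family of symmetric $\sigma$-rectangular relations on $\Sigma$. Then one of the following holds.*

(I) *$\Sigma$ is a countable union of pieces $\Sigma'$, for each of which there is $n$ with $(\Sigma'\times\Sigma')\cap\bigcup\mathcal V_n=\emptyset$.*

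(II) *There are an uncountable $Z\subseteq2^{\mathbb N}$, points $u_z\in\Sigma$, and relations $V_t\in\mathcal V_{|t|}$ such that $(u_z,u_{z'})\in V_{z\wedge z'}$ for all distinct $z,z'\in Z$.*

*Proof.* On $\Sigma\times2^{\mathbb N}\times\prod_n\mathcal V_n$, join $(u,z,v)$ and $(u',z',v')$ if $z\ne z'$ and, for $p=|z\wedge z'|$, we have $v|(p+1)=v'|(p+1)$ and $(u,u')\in v(p)$. This graph is open.

Suppose there is an uncountable clique, and let $t=z\wedge z'$ for two of its members. Every member passing through $t$ splits at $t$ from one of these two. So all such members have the same value $v(|t|)$, which we take as $V_t$. The remaining $V_t$ are arbitrary. This gives (II).

Otherwise the space is covered by independent sets $H_k$. By Baire category, for each $u$ there are $k$ and finite sequences $t,q$ of the same length $n$ such that $\{(z,v):(u,z,v)\in H_k\}$ is dense in $[t]\times[q]$. Suppose that $u,u'$ have the same $(k,t,q)$ and that $(u,u')\in V\in\mathcal V_n$. Extensions of $(t^\frown0,q^\frown V)$ and $(t^\frown1,q^\frown V)$ then give an edge in $H_k$, which is impossible. So (I) holds. ∎

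**Lemma 4 (OCA).** *Every uncountable $Z\subseteq\mathbb N^{\mathbb N}$ has an uncountable subset $Z'$ such that $|\{z|p:z\in Z'\}|\le2^p$ for all $p$.*

*Proof.* Consider the pairs $(z,y)$, where $z\in Z$ and $y$ is a sequence of subsets of $\mathbb N$ of size at most 2 with $z(j)\in y(j)$ for all $j$. Join $(z,y)$ and $(z',y')$ if $z\ne z'$ and $y,y'$ agree up to and including coordinate $|z\wedge z'|$. This graph is open.

Suppose it is covered by independent sets $H_k$. For each $z$ choose $k$ and a finite sequence $q$ such that $\{y:(z,y)\in H_k\}$ is dense in the nonempty set of admissible $y$ extending $q$. Some distinct $z,z'$ have the same $k$ and $q$ and agree below $|q|$. Extend $q$ by the sets $\{z(j),z'(j)\}$ for $|q|\le j\le|z\wedge z'|$. Density now gives an edge in $H_k$, a contradiction.

So there is an uncountable clique, and its first coordinates are distinct. As in Lemma 3, all members passing through a splitting node $t$ have the same $y(|t|)$. Hence $t$ has at most two immediate successors. ∎

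## 4. Local liftings

Let $\mathcal S$ be a countable set of submeasures. A statement holds for **almost all** $\varphi\in\mathcal S$ if there is $E\in I$ such that it holds for every $\varphi\in\mathcal S$ with $\varphi(E)\le1$. This quantifier respects finite conjunctions, because $I$ is an ideal. Put
$$d_\varphi(X,Y)=\max\{\varphi(X\setminus Y),\varphi(Y\setminus X)\}.$$
This satisfies the triangle inequality, and $d_\varphi(X\setminus Y,X'\setminus Y')\le d_\varphi(X,X')+d_\varphi(Y,Y')$.

Let $\kappa\in\mathbb N$. A set $A$ is **$(\mathcal S,\kappa)$-tame** if there is a countable set $\mathcal F$ of Borel maps $\mathcal P(A)\to\mathcal P$ with the following property. For comeager many $c\subseteq A$ there is $D\in\Phi(c)$ such that, for almost all $\varphi\in\mathcal S$, some $F\in\mathcal F$ satisfies $d_\varphi(D,F(c))\le\kappa$.

A set $B$ is **$(\mathcal S,\kappa)$-controlled** if for each $\varphi\in\mathcal S$ there are a Borel set $\Gamma_\varphi\subseteq\mathcal P(B)\times\mathcal P$ and a countable family $\mathcal U_\varphi$ of Borel subsets of $\mathcal P$ such that:

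* **(C1)** If $c\subseteq B$ and $D\in\Phi(c)$, then $(c,D)\in\Gamma_\varphi$ for almost all $\varphi\in\mathcal S$.
* **(C2)** If $X,Y\in U\in\mathcal U_\varphi$, then $\varphi(X\cap Y)>2$.
* **(C3)** If $(c,D),(c,D')\in\Gamma_\varphi$ and $\varphi(D\setminus D')>\kappa$, then some $U\in\mathcal U_\varphi$ contains all supersets of $D\setminus D'$.

We pass back and forth between these two notions.

**Lemma 5.** *Every $(\mathcal S,\kappa)$-tame set $A$ is the union of two $(\mathcal S,12\kappa+20)$-controlled sets.*

*Proof.* The idea is to approximate the same set $D\setminus D'$ from two mutually generic points. This forces it to be close to a member of a fixed countable family.

Let $\mathcal F$ and a comeager $\mathcal T\subseteq\mathcal P(A)$ witness tameness. Put $r=2\kappa+3$, and let $\mathcal F^-$ consist of the maps $a\mapsto F(a)\setminus F'(a)$ with $F,F'\in\mathcal F$. For $\varphi\in\mathcal S$ and $G_1,G_2\in\mathcal F^-$ consider the Borel relation
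$$R=\{(a,b):d_\varphi(G_1(a),G_2(b))\le2r\}.$$
Modulo a meager set, $R$ is covered by the basic open rectangles $O\times O'$ in which it is comeager. For each such rectangle choose $b_0$ with $\forall^*a\in O\ (a,b_0)\in R$. Let $\mathcal E$ be the countable set of all the resulting values $G_2(b_0)$. We obtain a comeager $\mathcal G\subseteq\mathcal T^2$ such that, for $(a,b)\in\mathcal G$ and all $\varphi,G_1,G_2$,
$$d_\varphi(G_1(a),G_2(b))\le2r\quad\Rightarrow\quad\exists e\in\mathcal E\ \ d_\varphi(G_1(a),e)\le2r.\tag{2}$$

Apply Lemma 2(a) to $\mathcal G$. Let $B$ be either of the two parts, with associated sets $g_1,g_2\subseteq A\setminus B$. Put $(c,D)\in\Gamma_\varphi$ if, for $j=1,2$,
$$\varphi(D\cap f(g_j))\le1\quad\text{and}\quad\exists F\in\mathcal F\ \ d_\varphi\big(D\cup f(g_j),F(c\cup g_j)\big)\le\kappa+1.$$
If $D\in\Phi(c)$, then $D\cap f(g_j)\in I$ and $D\cup f(g_j)\in\Phi(c\cup g_j)$. Since $c\cup g_j\in\mathcal T$, (C1) follows.

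Suppose $(c,D),(c,D')\in\Gamma_\varphi$, and let $H=D\setminus D'$. The set
$$(D\cup f(g_j))\setminus(D'\cup f(g_j))=H\setminus f(g_j)$$
is within distance 1 of $H$. So there are $G_1,G_2\in\mathcal F^-$ with $d_\varphi(H,G_j(c\cup g_j))\le r$ for $j=1,2$. By (2), $d_\varphi(H,e)\le3r$ for some $e\in\mathcal E$.

For $e\in\mathcal E$, consider the analytic set
$$\{X:\exists H\subseteq X\ \ (d_\varphi(H,e)\le3r\text{ and }\varphi(H)>6r+2)\}.$$
Any two witnesses $H,H'$ satisfy $\varphi(H\setminus H')\le6r$, and hence $\varphi(H\cap H')>2$. By separation, this analytic set is contained in a Borel set $U_e$ satisfying (C2). The family $\mathcal U_\varphi=\{U_e:e\in\mathcal E\}$ satisfies (C3) with the constant $6r+2=12\kappa+20$. ∎

The colouring in the next proof descends from Veličković's [V].

**Lemma 6 (OCA).** *If $B$ is $(\mathcal S,\kappa)$-controlled, then every tree in $B$ has an $(\mathcal S,\kappa)$-tame branch.*

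*Proof.* Enumerate $\mathcal S=\{\varphi_i:i\in\mathbb N\}$, and write $\Gamma_i,\mathcal U_i$ for the witnesses. Call $W\subseteq\mathbb N$ *positive* if for every $E\in I$ some $i\in W$ has $\varphi_i(E)\le1$. Fix a tree in $B$, and put $Y_x=f(A_x)$ and $D_{x,c}=f(c)\cap Y_x$.

Let $\Sigma$ consist of the triples $u=(x,c,W)$ with $c\subseteq A_x$ and $W$ positive. We denote the data associated with $u$ by $x_u,c_u,W_u,A_u,Y_u,D_u$. Note that $D_u\in\Phi(c_u)$.

Call $u,v$ *compatible* if $x_u\ne x_v$ and $c_u\cap A_v=c_v\cap A_u$. Say that they *$i$-conflict* if some $U\in\mathcal U_i$ contains both $D_u$ and $Y_v\setminus D_v$, or both $D_v$ and $Y_u\setminus D_u$. Both relations are $\sigma$-rectangular. For compatibility this holds because $A_u\cap A_v$ is a finite set determined by $x_u\wedge x_v$. Apply Lemma 3, where $\mathcal V_n$ consists of the single relation
$$u,v\text{ are compatible, and they $i$-conflict for every }i\in W_u\cap W_v\cap n.$$

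*Alternative (II) fails.* Suppose it holds, and index the data by $z\in Z$. By compatibility, $C=\bigcup_zc_z$ satisfies $C\cap A_z=c_z$ for all $z$. Hence
$$E_z=(f(C)\cap Y_z)\triangle D_z\in I.$$
There is $i$ such that uncountably many $z$ satisfy $i\in W_z$ and $\varphi_i(E_z)\le1$. Choose two of them with $|z\wedge z'|>i$, so that they $i$-conflict. But $D_z\cap(Y_{z'}\setminus D_{z'})\subseteq E_z\cup E_{z'}$, and likewise with $z,z'$ exchanged. This contradicts (C2).

So (I) holds. For $c\subseteq A_x$ and $D\subseteq Y_x$, let $\pi(x,c,D)$ record $x$, $c$, and the truth values of "$D\in U$" and "$Y_x\setminus D\in U$" for all $U\in\bigcup_i\mathcal U_i$. This is a point of a compact metrizable product space. Put $\pi(u)=\pi(x_u,c_u,D_u)$.

In each piece $\Sigma'$ choose a countable set $Q(\Sigma')$ whose $\pi$-image is dense in $\pi[\Sigma']$. Fix $x$ different from $x_v$ for all $v$ in all the sets $Q(\Sigma')$. We show that $A_x$ is tame.

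Say that $D\subseteq Y_x$ is a *$\Sigma'$-limit at $c$* if $\pi(x,c,D)$ lies in the closure of
$$\{\pi(v):v\in Q(\Sigma'),\ c\cap A_v=c_v\cap A_x\}.$$
This is a Borel condition on $(c,D)$.

*Claim.* For comeager many $c\subseteq A_x$, whenever $(x,c,W)\in\Sigma'$, the set $D_{x,c}$ is a $\Sigma'$-limit at $c$.

Fix $\Sigma'$ and a basic open set $O$. Let $N$ be the set of $c$ such that some $u=(x,c,W)\in\Sigma'$ has $\pi(u)\in O$, but no $v\in Q(\Sigma')$ with $\pi(v)\in O$ is compatible with $u$. It suffices to show that $N$ is nowhere dense.

Take $c\in N$ and $l\in\mathbb N$, and let $a=\bigcup_{j\le l}s_{x|j}$. By density there is $v\in Q(\Sigma')$ with $\pi(v)\in O$, $x_v|l=x|l$ and $c_v\cap a=c\cap a$. Since $x_v\ne x$, the set
$$\{c'\subseteq A_x:c'\cap A_v=c_v\cap A_x\}$$
is nonempty and open. It misses $N$, and its members agree with $c$ on $a$. This proves the claim.

For a piece $\Sigma'$ and a finite $w\subseteq\mathbb N$, uniformize the Borel relation
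$$D\text{ is a $\Sigma'$-limit at }c,\quad\text{and}\quad(c,D)\in\Gamma_i\text{ for all }i\in w.\tag{3}$$
We get a Borel map $F_{\Sigma',w}$ that, outside a meager set of $c$, selects a solution of (3) whenever one exists. Let $\mathcal F$ be the set of these maps. Take $c$ outside all the exceptional meager sets, put $D=D_{x,c}$, and let
$$W=\{i:(c,D)\in\Gamma_i\text{ and }d_{\varphi_i}(D,F(c))>\kappa\text{ for all }F\in\mathcal F\}.$$
By (C1), it remains to show that $W$ is not positive.

Suppose it is. Then $u=(x,c,W)$ lies in a piece $\Sigma'$, with an associated integer $n$. Let $w=W\cap n$. By the claim $D$ solves (3), and therefore so does $D'=F_{\Sigma',w}(c)$.

For each $i\in w$ we have $d_{\varphi_i}(D,D')>\kappa$. By (C3), some $U\in\mathcal U_i$ contains both $D$ and $Y_x\setminus D'$, or both $D'$ and $Y_x\setminus D$. As $D'$ is a $\Sigma'$-limit at $c$, some $v\in\Sigma'$ compatible with $u$ shares these finitely many memberships with $D'$. Then $u$ and $v$ $i$-conflict for all $i\in w$, contrary to (I). ∎

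Say that $B$ is *controlled for* a countable set $\mathcal L$ of ideals if it is $(\{\delta_L:L\in\mathcal L\},0)$-controlled. We write $\Gamma_L,\mathcal U_L$ for the witnesses.

**Lemma 7 (OCA).** *For every $n$ and every countable $\mathcal L\subseteq\mathcal C_n$, the sets controlled for $\mathcal L$ generate a large ideal.*

*Proof.* For $n=0$, the set $\mathbb N$ is controlled. Indeed, for $L=\{X:k\notin X\}$ take $\Gamma_L=\mathcal P^2$ and $\mathcal U_L=\{\{X:k\in X\}\}$.

Now let $\mathcal L\subseteq\mathcal C_{n+1}$. Represent each $L\in\mathcal L$ as $\lim_{\mathcal K}L_k$, and let $\mathcal L'\subseteq\mathcal C_n$ collect all the ideals $L_k$ used. Let $\Psi$ be the set of all $\psi_{L,m,i}$, and $\mathcal S$ the set of all $\varphi_{L,m}$, for $L\in\mathcal L$. Let $B$ be controlled for $\mathcal L'$. By induction and Lemma 1(c), it suffices to show that every tree in $B$ has a branch that is the union of two sets controlled for $\mathcal L$.

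*The set $B$ is $(\Psi,4)$-controlled.* For $\psi=\psi_{L,m,i}$ put
$$\Gamma_\psi=\big\{(c,D):\theta_m(\{k\ge i:(c,D)\notin\Gamma_{L_k}\})\le1\big\}.$$
Let $\mathcal U_\psi$ consist of the sets $\bigcap_{k\in Q}U_k$, where $Q\subseteq[i,\infty)$ is finite, $\theta_m(Q)>2$ and $U_k\in\mathcal U_{L_k}$. Then (C2) is immediate.

If $E$ witnesses (C1) for $(c,D)$ and $\mathcal L'$, then $\{k:(c,D)\notin\Gamma_{L_k}\}\subseteq\sigma_L(E)$. So $E$ also witnesses (C1) for $\Psi$.

For (C3), suppose $(c,D),(c,D')\in\Gamma_\psi$ and $\psi(D\setminus D')>4$. Remove from $\sigma_L(D\setminus D')\setminus i$ those $k$ for which $(c,D)$ or $(c,D')$ is not in $\Gamma_{L_k}$. What remains has $\theta_m>2$, so it has a finite subset $Q$ with $\theta_m(Q)>2$. Now apply (C3) for each $L_k$ with $k\in Q$.

*From $\Psi$ to $\mathcal L$.* By Lemma 6, a given tree in $B$ has a $(\Psi,4)$-tame branch. Since $\varphi_{L,m}=\min_i\psi_{L,m,i}$, this branch is $(\mathcal S,4)$-tame. By Lemma 5 it is the union of two $(\mathcal S,68)$-controlled sets. By (1), each of these is controlled for $\mathcal L$, with witnesses
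$$\Gamma_L=\bigcap_m\Gamma_{\varphi_{L,m}},\qquad\mathcal U_L=\bigcup_m\mathcal U_{\varphi_{L,m}}.\qquad∎$$

Let $J(\Phi)$ be the ideal of all $A$ such that $\Phi$ has a continuous lifting on $\mathcal P(A)$.

**Proposition 8 (OCA).** *If $I$ has finite depth, then $J(\Phi)$ is large.*

*Proof.* By Lemmas 7 and 1(c), it suffices to consider a tree in a set $B$ that is controlled for $\{I\}$. Here (C1) says that $(c,D)\in\Gamma_I$ whenever $c\subseteq B$ and $D\in\Phi(c)$. Let $\Gamma^x$ be the Borel set of all $(c,D)\in\Gamma_I$ such that
$$c\subseteq A_x,\qquad D\subseteq f(A_x),\qquad D\cap f(s)=_If(c\cap s)\ \text{ for all finite }s.$$
It contains $(c,f(c)\cap f(A_x))$ for every $c\subseteq A_x$.

Call $x$ *bad* if there are $(c,D),(c,D')\in\Gamma^x$ with $H_x=D\setminus D'\notin I$. In that case $H_x\cap f(s)\in I$ for all finite $s$, and by (C3) $H_x$ belongs to some $U\in\mathcal U_I$.

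For distinct bad $x,y$, we have $H_x\cap H_y\subseteq f(A_x)\cap f(A_y)=_If(A_x\cap A_y)$, and $A_x\cap A_y$ is finite. Hence $H_x\cap H_y\in I$. By (C2), each $U$ serves at most one bad $x$, so only countably many $x$ are bad.

If $x$ is not bad, any Baire measurable uniformization of $\Gamma^x$ lifts $\Phi$ on $\mathcal P(A_x)$. Lemma 2(b) gives $A_x\in J(\Phi)$. ∎

## 5. Gluing the local liftings

Throughout this section assume OCA, let $I$ have finite depth, and let $J=J(\Phi)$.

For each $A\in J$ fix a continuous $F_A:\mathcal P\to\mathcal P$ with $F_A(g)=F_A(g\cap A)\in\Phi(g\cap A)$ for all $g$. For any map $F$ write
$$\partial_aF(g)=F(g\triangle a)\triangle F(g).$$
Thus $\partial_aF_A(g)=_If(a\cap A)$.

Fix a countable set $\mathcal L\ni I$ of ideals of finite depth such that each $L\in\mathcal L\setminus\mathcal C_0$ has a chosen representation $\lim_{\mathcal K}L_k$, with all $L_k\in\mathcal L$ of smaller depth. Let $\Psi$ consist of all the submeasures $\delta_L$ and $\psi_{L,m,i}$, for $L\in\mathcal L$.

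**Lemma 9.** *For $\psi\in\Psi$, the relation $\psi(X\triangle Y)>8$ is $\sigma$-rectangular.*

*Proof.* Choose an arbitrary injection of $\mathcal P/L$ into $2^{\mathbb N}$. Then $X\ne_LY$ holds exactly when the two images differ at some coordinate. So this relation is $\sigma$-rectangular, which handles $\delta_L$. Next, $\psi_{L,m,i}(X\triangle Y)>8$ holds exactly when there is a finite $Q\subseteq[i,\infty)$ with $\theta_m(Q)>8$ and $X\ne_{L_k}Y$ for all $k\in Q$. ∎

We need some terminology.

* A *block* is a nonempty finite set. It is *above $l$* if its minimum is at least $l$. "For all high blocks" means "for all blocks above some $l$". Blocks are *successive* if each ends before the next begins.
* A *route* is a pair $(\psi,O)$, where $\psi\in\Psi$ and $O\subseteq\mathcal P$ is a nonempty basic clopen set. A continuous $E:\mathcal P\to\mathcal P$ *validates* this route if $\forall^*g\in O\ \ \psi(E(g))\le1$.
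* Let $\eta$ map blocks to $\mathcal P$. A continuous $F$ *follows $\eta$ on $A$ along $(\psi,O)$* if, for all high blocks $s\subseteq A$,
$$\forall^*g\in O\quad\psi(\partial_sF(g)\triangle\eta(s))\le10.$$
* Let $\Omega$ be a countable set of such maps $\eta$. The pair $(A,F)$ is *$\Omega$-regular* if there is a continuous $E$, with $\forall^*g\ E(g)\in I$, such that along every route validated by $E$, the map $F$ follows some member of $\Omega$ on $A$.

The continuous maps $\mathcal P\to\mathcal P$ form a Polish space, and $\Omega$-regularity is an analytic condition on $(A,F)$.

**Lemma 10.** *There are a countable $\Omega$ and a meager hereditary $\mathcal N\subseteq\mathcal P$ such that $(A,F_A)$ is $\Omega$-regular for every $A\in J\setminus\mathcal N$.*

*Proof.* **Step 1: the colouring.** Enumerate the routes as $\rho_i=(\psi_i,O_i)$. In this proof, call $W\subseteq\mathbb N$ *positive* if every continuous $E:\mathcal P\to I$ validates $\rho_i$ for some $i\in W$. Let $\Sigma$ consist of the pairs $u=(A_u,W_u)$ with $A_u\in J$ and $W_u$ positive.

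Call $e$ a *centre* for $(A,i,s)$ if
$$\forall^*g\in O_i\quad\psi_i(\partial_sF_A(g)\triangle e)\le2.$$
Any two centres $e,e'$ for the same triple satisfy $\psi_i(e\triangle e')\le4$. Choose a centre $e(A,i,s)$ whenever one exists.

Say that $u,v$ *$i$-conflict at* a block $s$ if $s\subseteq A_u\cap A_v$ and either one of $e(A_u,i,s)$, $e(A_v,i,s)$ is undefined, or
$$\psi_i\big(e(A_u,i,s)\triangle e(A_v,i,s)\big)>8.$$
By Lemma 9 this relation is $\sigma$-rectangular.

Put $N(n)=n2^{2n+1}$. Given $w\subseteq n$ and, for each $i\in w$, a sequence of $N(n)$ successive blocks above $n$, form the relation

> $W_u\cap W_v\cap n=w$, and for each $i\in w$ the points $u,v$ $i$-conflict at every block of the $i$-th sequence.

Let $\mathcal V_n$ be the countable family of these relations, and apply Lemma 3.

**Step 2: alternative (II) fails.** Suppose it holds, and write $u_z=(A_z,W_z)$. Each node $t$ carries the finitely many block sequences that define $V_t$. Choose $0=k_0<k_1<\cdots$ such that all blocks carried by nodes of length less than $k_p$ lie below $k_{p+1}$.

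Apply Lemma 4 to the sequences $(z|k_{p+1})_p$. After shrinking $Z$, there are fewer than $2^{p+1}$ splitting nodes $z\wedge z'$ of length less than $k_{p+1}$.

Fix $p$. Consider the sequences with index $i<p$ that are carried by splitting nodes $t$ with $k_p\le|t|<k_{p+1}$. There are at most $p2^{p+1}$ of them. Each has at least $p2^{p+1}\cdot2^p$ blocks, all contained in $[k_p,k_{p+2})$.

We can select $2^p$ blocks from each sequence so that all the selected blocks are pairwise disjoint. This is Roberts's argument, as used in [F3]. Take the sequence whose $2^p$-th block ends first, select its first $2^p$ blocks, and set that sequence aside. Delete the first $2^p$ blocks from every other sequence, and repeat.

Label the blocks selected from each sequence by the binary strings $\tau$ of length $p$. Let $S_\tau$ be the union of the blocks labelled $\tau$. The sets $S_\tau$ with $|\tau|$ even are pairwise disjoint, so they form a tree, with empty sets at the odd levels. The same holds with the parities exchanged. By Proposition 8, each of these two trees has a branch in $J$. Let $C\in J$ be the union of the two branches. Then:

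> $(*)$ If $i\in W_z\cap W_{z'}$ and $|z\wedge z'|\ge k_{i+1}$, then $u_z,u_{z'}$ $i$-conflict at some block $s\subseteq C$ above $|z\wedge z'|$.

The map
$$E_z(g,h)=F_{A_z}(g)\triangle F_C(h)\triangle F_{A_z\cup C}\big((g\cap A_z)\triangle(h\cap C)\big)$$
is continuous and takes values in $I$. For each $h$, the map $E_z(\cdot,h)$ validates some $\rho_i$ with $i\in W_z$. By Baire category and Kuratowski–Ulam, there are $i\in W_z$ and a nonempty basic clopen $O'$ such that $\psi_i(E_z)\le1$ comeagerly on $O_i\times O'$.

Uncountably many $z$ share the same $i$ and $O'$. By $(*)$, two of them, $z$ and $z'$, $i$-conflict at a block $s\subseteq C\cap A_z\cap A_{z'}$ that lies above all coordinates defining $O_i$ and $O'$. Now
$$E_z(g\triangle s,h\triangle s)\triangle E_z(g,h)=\partial_sF_{A_z}(g)\triangle\partial_sF_C(h),$$
and likewise for $z'$. So for comeager many $h\in O'$, the set $\partial_sF_C(h)$ is a centre for both $(A_z,i,s)$ and $(A_{z'},i,s)$. The two chosen centres therefore exist, and their symmetric difference has $\psi_i\le 8$. This contradicts the conflict.

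**Step 3: constructing $\Omega$.** This step is a version of Biba's trick [DFV, F3]. We now have (I). Let $\mathcal B$ be a countable family of subsets of $\Sigma$ that is closed under finite intersections and contains the pieces from (I) and the sides of the rectangles making up the conflict relations.

Call $V\subseteq\Sigma$ *negligible* if $\bigcup_{v\in V}\mathcal P(A_v)$ is meager. Let $\mathcal N$ be the union of these meager sets over all negligible $V\in\mathcal B$, and put $\Sigma^*=\{u:A_u\notin\mathcal N\}$.

If $V\in\mathcal B$ meets $\Sigma^*$, then $V$ is not negligible, and hence neither is $V\cap\Sigma^*$. A nonmeager hereditary set is somewhere dense, so it contains all high blocks. Thus for every high block $s$ we can choose $v(V,s)\in V\cap\Sigma^*$ with $s\subseteq A_{v(V,s)}$. Put
$$\eta_{V,i}(s)=e(A_{v(V,s)},i,s),$$
with value $\emptyset$ where this is undefined. Let $\Omega$ be the set of all these maps $\eta_{V,i}$.

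Fix $A\in J\setminus\mathcal N$. Let $W$ be the set of $i$ such that $F_A$ follows no member of $\Omega$ on $A$ along $\rho_i$. If $W$ is not positive, then $(A,F_A)$ is $\Omega$-regular. So suppose $W$ is positive. Then $u=(A,W)$ lies in $\Sigma^*$ and in some piece $\Sigma'$, with an associated integer $n$.

Suppose that $i\in W$ and that $V\in\mathcal B$ meets $\Sigma^*$. Then $u$ and $v(V,s)$ $i$-conflict at $s$ for arbitrarily high blocks $s$, since otherwise $F_A$ would follow $\eta_{V,i}$ (as $2+8=10$). Take such an $s$ and a rectangle witnessing this conflict, and intersect $V$ with the side containing $v(V,s)$. The result is a set $V'\subseteq V$ in $\mathcal B$ that meets $\Sigma^*$ and all of whose members $i$-conflict with $u$ at $s$.

Start with $V=\Sigma'$ and repeat this $N(n)$ times for each $i\in W\cap n$, using successive blocks above $n$. Any $v$ in the final set satisfies $(u,v)\in\bigcup\mathcal V_n$. This contradicts (I). ∎

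**Proposition 11.** *A single continuous map lifts $\Phi$ on $J$.*

*Proof.* Take $\Omega$ and $\mathcal N$ from Lemma 10. Comeager many sets $G$ have the following property for all $\eta,\eta'\in\Omega$ and $\psi\in\Psi$:

> $(**)$ If $\psi(\eta(s)\triangle\eta'(s))\le22$ for all high blocks $s\subseteq G$, then this holds for all high blocks $s$.

Fix such a $G$ in $J\setminus\mathcal N$.

Let $\Lambda$ be the set of $(c,D)$ for which, with $A=c\cup G$, there is a continuous $F$ such that $(A,F)$ is $\Omega$-regular, $F(g)=F(g\cap A)$ for all $g$, and for comeager many $(g,h)$,
$$\partial_{h\cap G}F(g)=_IF_G(h),\qquad\partial_sF(g)=_If(s\cap A)\ \text{ for all finite }s,\qquad\partial_cF(g)=_ID.\tag{4}$$
The set $\Lambda$ is analytic. If $c\in J$, then $A\in J\setminus\mathcal N$, and $F_A$ witnesses $(c,f(c))\in\Lambda$. We show that $c\in J$ and $(c,D)\in\Lambda$ imply $D=_If(c)$. Uniformization and Lemma 2(b) then finish the proof.

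Let $F$ witness $(c,D)\in\Lambda$, and put $R(g)=F(g)\triangle F_A(g)$. Let $E$ and $E'$ witness the regularity of $(A,F)$ and $(A,F_A)$. Put
$$T(g,h)=E(g)\cup E'(g)\cup\partial_{h\cap G}R(g).$$
By (4), for comeager many $(g,h)$ we have $T(g,h)\in I$, and $\partial_sR(g)\in I$ for all finite $s$.

*Claim 1.* Let $\psi\in\Psi$, and suppose $\psi(T)\le1$ comeagerly on a basic rectangle $O\times O'$. Then for all high blocks $s$ we have $\forall^*g\in O\ \ \psi(\partial_sR(g))\le42$.

Both $E$ and $E'$ validate $(\psi,O)$. So along this route, $F$ and $F_A$ follow some $\eta$ and $\eta'$ in $\Omega$ on $A$. For $s\subseteq G$,
$$\partial_sR(g)=\partial_{h\cap G}R(g)\ \triangle\ \partial_{(h\triangle s)\cap G}R(g\triangle s).$$
Hence for high blocks $s\subseteq G$ we have $\forall^*g\in O\ \psi(\partial_sR(g))\le2$, and therefore $\psi(\eta(s)\triangle\eta'(s))\le22$. By $(**)$, the last inequality holds for all high blocks. This gives the bound $10+22+10=42$ for high blocks $s\subseteq A$. Since $\partial_sR=\partial_{s\cap A}R$, the claim follows.

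By discarding countably many meager sets, we obtain a comeager $\mathcal G\subseteq\mathcal P^2$, invariant under finite changes, such that every $(g,h)\in\mathcal G$ has the following two properties.

* $T(g,h)\in I$, and $\partial_sR(g)\in I$ for all finite $s$.
* If $\psi\in\Psi$ and $\psi(T(g,h))\le1$, then there is $l$ such that $\psi(\partial_sR(\tilde g))\le42$ whenever $(\tilde g,\tilde h)\in\mathcal G$ agrees with $(g,h)$ below $l$ and $s$ is a block above $l$.

Fix $(g,h),(g',h')\in\mathcal G$, and put
$$T_0=T(g,h),\qquad g_l=(g\cap l)\cup(g'\setminus l),\qquad X_l=R(g_l)\triangle R(g).$$
By continuity, $X_l\to\emptyset$. Define $h_l$ in the same way as $g_l$. Then $(g_l,h_l)\in\mathcal G$, so for $\psi\in\Psi$ the second property gives
$$\psi(T_0)\le1\quad\Rightarrow\quad\psi(X_l\triangle X_{l'})\le42\ \text{ for all large }l,l'.\tag{5}$$

*Claim 2.* If $L\in\mathcal L$ and $T_0\in L$, then $X_l\in L$ for all large $l$.

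We use induction on depth. For $L\in\mathcal C_0$, the claim follows from $X_l\to\emptyset$. Let $L=\lim_{\mathcal K}L_k$. By (5) for $\delta_L$, there is $l_0$ such that $X_l=_LX_{l_0}$ for all $l\ge l_0$.

Fix $m$, and choose $i$ such that $\psi=\psi_{L,m,i}$ satisfies $\psi(T_0)\le1$. By (5), choose $l\ge l_0$ with $\psi(X_l\triangle X_{l'})\le42$ for all $l'\ge l$. Let $Q\subseteq\sigma_L(X_l)\setminus\sigma_L(T_0)$ be finite. By the induction hypothesis, $Q$ is disjoint from $\sigma_L(X_{l'})$ for large $l'$. For such $l'$ we have $Q\subseteq\sigma_L(X_l\triangle X_{l'})$, and so $\theta_m(Q\setminus i)\le42$.

It follows that $\psi(X_l)\le43$, and hence $\varphi_{L,m}(X_{l_0})\le44$. As $m$ was arbitrary, (1) gives $X_{l_0}\in L$. This proves the claim.

Apply Claim 2 to $L=I$. Since $g_l\triangle g'$ is finite, $R(g')=_IR(g_l)=_IR(g)$ for large $l$. So $R$ is constant modulo $I$ on a comeager set, and therefore $\forall^*g\ \partial_cR(g)\in I$. By (4), for comeager many $g$,
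$$D=_I\partial_cF(g)=_I\partial_cF_A(g)=_If(c).\qquad∎$$

## 6. Proofs of the main results

**Proof of the Main Theorem.** (1) For $I$ of finite depth, combine Propositions 8 and 11.

Now let $I=\bigcap_nI_n$, with each $I_n$ of finite depth. Choose a continuous $F_n$ that lifts the induced homomorphism into $\mathcal P/I_n$ on a large ideal $J_n$. By Lemma 1(b), $J=\bigcap_nJ_n$ is large. For $c\in J$, the section at $c$ of the Borel set
$$\{(c,D):\forall n\ D=_{I_n}F_n(c)\}$$
is exactly $\Phi(c)$. Uniformize this set and apply Lemma 2(b).

(2) Regard the isomorphism as a surjective homomorphism $\Phi:\mathcal P\to\mathcal P/I$ with kernel $I'$. Let $F$ and $J$ be given by (1). The Borel set
$$M=\{(c,a):F(c)\cap F(a)=_IF(c\cap a)\}$$
contains $J\times J$. Since $J$ is nonmeager in every nonempty open set, every set with the Baire property that contains $J$ is comeager. Hence the section $M_c$ is comeager for all $c\in J$, and therefore for comeager many $c$.

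Fix any $c$ with $M_c$ comeager. By surjectivity, choose $b$ with $f(b)=_IF(c)\triangle f(c)$. For $a\in M_c\cap J$,
$$F(c)\cap f(a)=_IF(c\cap a)=_If(c)\cap f(a),$$
so $a\cap b\in I'$. The analytic set $\{a:a\cap b\in I'\}$ is therefore comeager, so it contains some set together with its complement. Thus $b\in I'$, which means $F(c)=_If(c)$.

So $F$ lifts $\Phi$ on a comeager set. Apply Lemma 2(a) to this set, with $A=\mathbb N$. The formula in the proof of Lemma 2(b), with $S=F$, then defines a continuous lifting on all of $\mathcal P$. ∎

**Proof of the Corollary.** (1) The listed ideals other than $\mathrm{Fin}^n$ are countably $d$-determined for every $d$ [F2; F3, §1]. So the Main Theorem gives a continuous lifting in every case.

Each listed ideal $I$ has, in ZFC, the *Radon–Nikodym property*: every homomorphism $\mathcal P/\mathrm{Fin}\to\mathcal P/I$ with a continuous lifting has a completely additive lifting. For the ideals from [F3, Theorem 1], this is the ZFC result quoted in the proof of that theorem; see [F1, KR1, KR2]. For $\mathrm{Fin}^n$ it is due to Kanovei and Reeken [KR1, KR2]. Their Fubini property holds for $\mathrm{Fin}$, is preserved by Fubini products, and implies the Radon–Nikodym property.

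(2) Let $I=\mathrm{Fin}^n$ and $I'=\mathrm{Fin}^m$, both transferred to $\mathbb N$. By (1), an isomorphism $\mathcal P/I'\to\mathcal P/I$ and its inverse have liftings $X\mapsto h^{-1}(X)$ and $X\mapsto h'^{-1}(X)$. So $k=h'\circ h$ satisfies $k^{-1}(X)=_IX$ for all $X$.

The graph of a function, with loops removed, is 3-colourable. Hence the points moved by $k$ split into three sets $X$ with $X\cap k^{-1}(X)=\emptyset$, and each of these belongs to $I$. So the set $T$ of fixed points of $k$ has complement in $I$, and $h$ is injective on $T$. The preimage of $\mathbb N\setminus h[T]$ misses $T$, so $\mathbb N\setminus h[T]\in I'$.

Thus the isomorphism is induced by the bijection $h:T\to h[T]$. In particular, $I$ and $I'$ are continuously reducible to each other. Their Borel complexities then force $m=n$. ∎

**What remains open.** The conjecture for all Borel ideals, or even for all $F_{\sigma\delta}$ ideals, is not settled here. Nor are the transfinite powers $\mathrm{Fin}^\alpha$. The quantifier "almost all" of Section 4 does not respect countable conjunctions, so the induction in Lemma 7 does not pass limit ordinals.
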